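\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\sR}{\mathscr R}
\newcommand{\cH}{\mathcal H}
\newcommand{\rH}{\mathrm H}
\newcommand{\Wb}{\overline W}
\newcommand{\pD}{{}^{p}\!D}

\title{Generic vanishing on homogeneous spaces\\ via generic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ and $Z$ be affine subvarieties of a proper homogeneous space,
with $W$ smooth. Rai and Shuddhodan proved, in every characteristic, a
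vanishing theorem for the restriction of a perverse sheaf on $Z$ to a
generic translate of $W$. We give a simpler proof of this theorem and of
the $t$-exactness behind it. The proof rests on Artin vanishing and
Deligne's generic base change theorem, and needs no K\"unneth formula.
It also applies when the orbit maps are inseparable.
\end{abstract}

\section{Introduction}

Let a connected algebraic group $G$ act transitively on a proper variety
$X$. Consider affine subvarieties $W,Z\subset X$, with $W$ smooth, and a
perverse sheaf $K$ on $Z$. Over $\mathbb C$, Sch\"urmann--Simpson--Wang
\cite{SSW} showed that, for generic $g\in G$, the extension by zero of
$K|_{gW\cap Z}$ to $Z$ has cohomology in only one degree. This determines
the sign of $\chi(gW\cap Z,K)$. Rai--Shuddhodan \cite{RS} obtained the
same result in every characteristic, for smooth orbit maps, from the
$t$-exactness of a Radon transform.

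Both proofs follow a pattern found in Beilinson's work
\cite[Lemma~3.3]{Bei87}. One writes the same group as cohomology on the
affine variety $Z$ and as compactly supported cohomology on the affine
variety $gW$, and Artin vanishing bounds it from both sides. The work lies
in comparing the two descriptions. In \cite{SSW} the comparison uses
Whitney stratifications, Kleiman transversality and a K\"unneth formula.
In \cite[Proposition~2.2.1]{RS} an exchange morphism between a $!$-image
and a $*$-image is pulled back along an orbit map, the family of
intersections is trivialized there, and the morphism is identified with a
K\"unneth isomorphism. Deligne's generic base change theorem over $G$ is
then needed to reach the individual translates.

We observe that Deligne's theorem can also supply the comparison, if it is
applied over $X$. By itself it only concerns an unspecified open subset of
$X$. But the equation $gx=z$ is unchanged by
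$(g,x,z)\mapsto(g\gamma^{-1},\gamma x,z)$, so every translate of this open
subset works as well. Base change therefore holds over all of $X$, in
particular along the boundary of $W$, and one excision triangle gives the
comparison. This removes the descent along the orbit map, the
trivialization, the K\"unneth formula and the identification of the
exchange morphism.

The individual devices are known. Spreading a generic property by
translation is how Kleiman \cite{Kle74} uses generic flatness; see also
Miller--Speyer \cite{MS08}. Reducing the comparison to base change along a
boundary is Beilinson's argument for hyperplanes, as explained in
\cite[\S5.2]{dCM10}. From \cite{RS} we keep the use of Artin vanishing
relative to $G$ and the deduction of the corollaries. What is new here is
the proof of the comparison, in Proposition~\ref{prop:bc} and
Lemma~\ref{lem:boundary}.

\subsection{Summary of results}\label{sec:summary}

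We work over an algebraically closed field $k$ with the following data.
\begin{enumerate}[(a)]
\item A connected algebraic group $G$ acts on a proper variety $X$, with
smooth surjective orbit maps. In particular $X$ is smooth and irreducible.
\item The morphisms $\phi:W\to X$ and $f:Z\to X$ are quasi-finite, $W$ and
$Z$ are affine, and $W$ is smooth of pure dimension.
\end{enumerate}
Put $\delta=\dim W-\dim X$ and $r=\dim G+\delta$. Let $p:G\times W\to G$
be the projection, and define $\pi:G\times W\to X$ by $\pi(g,w)=g\phi(w)$.
The Radon transform is\footnote{The correspondence in \cite{RS} is
isomorphic to $G\times W$, mapped to $X$ by $g^{-1}\phi(w)$. The two
transforms thus differ by the inversion of $G$, which does not affect
$t$-exactness.}
\[
\sR=p_!\pi^*[r]:D^b_c(X)\longrightarrow D^b_c(G).
\]
Theorem~\ref{thm:exact} states that $\sR\circ f_*$ is perverse $t$-exact,
which is \cite[Theorem~3.2.1]{RS}. Passing to stalks gives the vanishing
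theorem \cite[Theorem~1.1.2 and Corollary~3.2.3]{RS}.

\begin{nota}
For $g\in G(k)$, let $gW$ denote $W$ mapped to $X$ by $g\phi$, and put
$gW\cap Z=gW\times_XZ$. Its projections are $f_g:gW\cap Z\to gW$ and
$\phi_g:gW\cap Z\to Z$. Given $K\in D^b_c(Z)$, put $K_g=\phi_g^*K$ and
\[
G_i(K)=\{g\in G(k)\mid \rH^{i+\delta}_c(gW,f_{g*}K_g)\neq0\}.
\]
\end{nota}

\begin{thm}[see \S\ref{sec:stalks}]\label{thm:main}
For every perverse sheaf $K$ on $Z$, some dense open $U\subset G$ has the
following properties.
\begin{enumerate}[(i)]
\item If $i<0$, then $U\cap G_i(K)$ is empty.
\item If $i\geq0$, then $\dim(U\cap G_i(K))\leq\dim G-i$.
\item For all $g\in U(k)$ and all $i$,
\[
\rH^i_c(gW,f_{g*}K_g)\simeq \rH^i(Z,\phi_{g!}K_g).
\]
\end{enumerate}
For $g$ in a dense open subset of $U$, the groups in (iii) vanish unless
$i=\delta$.
\end{thm}

\begin{cor}[see \S\ref{sec:stalks}]\label{cor:sign}
If the coefficient ring is a field and $K$ is perverse, then
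$(-1)^\delta\chi(gW\cap Z,K_g)\geq0$ for $g$ in a dense open subset of
$G$.
\end{cor}

For $Z$ smooth of pure dimension, the constant perverse sheaf gives
$(-1)^{\delta+\dim Z}\chi(gW\cap Z)\geq0$.
Section~\ref{sec:inseparable}, which is not needed for these results,
shows that the orbit maps need not be smooth and that (i) holds on all of
$G$.

\section{Notation and preliminaries}

Schemes are separated and of finite type over $k$, varieties are reduced,
and algebraic groups are smooth. Coefficients lie in a finite ring of
order invertible in $k$, or in an algebraic extension of $\mathbb Q_\ell$
with $\ell\neq\operatorname{char}k$. We write $D^b_c$ for the bounded
constructible derived category; no condition on tor-dimension is needed.
Functors are derived, and $t$-exactness refers to the middle perverse
$t$-structure $(\pD^{\leq0},\pD^{\geq0})$.

\subsection{Standard results}

Besides smooth and proper base change, we use two theorems of \'etale
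cohomology. Both are also used in \cite{RS}.

Let $u:A\to B$ be a morphism of $S$-schemes and let $F\in D^b_c(A)$. Call
an open subset $V\subset S$ \emph{good} for $(u,F)$ if, for every morphism
$T\to V$, the base change map
\[
(u_*F)|_{B\times_ST}\longrightarrow (u\times_ST)_*(F|_{A\times_ST})
\]
is an isomorphism. This can be checked locally on $T$, so a union of good
open subsets is good.

\begin{thm}[{Deligne \cite[Th\'eor\`eme~1.9]{Del77}}]\label{thm:deligne}
Some dense open subset of $S$ is good for $(u,F)$.
\end{thm}

\begin{thm}[{Artin \cite[4.1.1, 4.1.2]{BBDG}}]\label{thm:artin}
If $u$ is affine, then $u_*$ preserves $\pD^{\leq0}$ and $u_!$ preserves
$\pD^{\geq0}$.
\end{thm}

We also use three basic properties of the perverse $t$-structure
\cite[\S4.0, 2.2.5, 4.2.4]{BBDG}.
\begin{enumerate}[label=(P\arabic*)]
\item If $u$ is quasi-finite, then $u_!$ preserves $\pD^{\leq0}$ and $u_*$
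preserves $\pD^{\geq0}$.
\item If $u$ is smooth of relative dimension $d$, then $u^*[d]$ is
$t$-exact.
\item If $F$ is perverse on $A$, then
$\dim\operatorname{Supp}\cH^m(F)\leq-m$ for all $m$, and $\cH^m(F)=0$ for
$m<-\dim A$.
\end{enumerate}
For a finite coefficient ring, all these statements can be checked after
restricting scalars to $\mathbb Z/n$. The $\ell$-adic case of
Theorem~\ref{thm:deligne} follows as usual from the torsion case, by
reducing an integral model modulo a uniformizer.

\subsection{Base change for the family of intersections}

\begin{nota}
Fix $K\in D^b_c(Z)$. For any morphism $h:Y\to X$, put
\[
I_Y=\{(g,y,z)\in G\times Y\times Z\mid g\,h(y)=f(z)\}.
\]
Let $f_Y:I_Y\to G\times Y$ be the projection, and let $K_Y$ be the
pullback of $K$ to $I_Y$. For an $X$-morphism $v:Y'\to Y$, the pair
$(f_{Y'},K_{Y'})$ is the base change of $(f_Y,K_Y)$ along $v$.
\end{nota}

\begin{prop}\label{prop:bc}
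For every $X$-morphism $v:Y'\to Y$, the base change map
\[
(1_G\times v)^*f_{Y*}K_Y\longrightarrow f_{Y'*}K_{Y'}
\]
is an isomorphism.
\end{prop}

\begin{proof}
View $f_X:I_X\to G\times X$ as a morphism of $X$-schemes through the
second coordinate. By Theorem~\ref{thm:deligne}, some non-empty open
$V\subset X$ is good for $(f_X,K_X)$. For $\gamma\in G(k)$, the
substitution
\[
g\mapsto g\gamma^{-1},\qquad x\mapsto\gamma x,\qquad z\mapsto z
\]
is an automorphism of the diagram $I_X\to G\times X\to X$. It fixes $z$,
so it preserves $K_X$. Hence $\gamma V$ is good too. By transitivity these
translates cover $X$, so $X$ is good. This proves the proposition when
$Y=X$.

In general, the base change map for $hv$ is the composite
\[
(1_G\times hv)^*f_{X*}K_X\longrightarrow(1_G\times v)^*f_{Y*}K_Y
\longrightarrow f_{Y'*}K_{Y'}.
\]
The first arrow and the composite are isomorphisms by the case just
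treated. Hence so is the second arrow.
\end{proof}

\section{The Radon transform and its stalks}\label{sec:radon}

\subsection{Vanishing along the boundary of $W$}

Factor $\phi$ as an open immersion $W\subset\Wb$ followed by a finite
morphism $\Wb\to X$. If $\phi$ is an immersion, take the closure of $W$;
in general use Zariski's main theorem \cite[8.12.6]{EGA}. Since $X$ is
proper, so is $\Wb$. With $D=\Wb\setminus W$, we have cartesian squares
\[
\begin{tikzcd}
I_W \ar[r,hook,"\tilde\jmath"] \ar[d,"f_W"'] &
I_{\Wb} \ar[d,"f_{\Wb}"] &
I_D \ar[l,hook',"\tilde e"'] \ar[d,"f_D"] \\
G\times W \ar[r,hook,"j"] & G\times\Wb & G\times D. \ar[l,hook',"e"']
\end{tikzcd}
\]
Both theorems will be read off from one complex on $G\times\Wb$, namely
\[
E=f_{\Wb*}\,\tilde\jmath_!K_W.
\]

\begin{lem}\label{lem:boundary}
We have $e^*E=0$, and hence $E\simeq j_!f_{W*}K_W$.
\end{lem}

\begin{proof}
Applying $e^*f_{\Wb*}$ to the excision triangle
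$\tilde\jmath_!K_W\to K_{\Wb}\to\tilde e_*K_D$ gives a triangle
\[
e^*E\longrightarrow e^*f_{\Wb*}K_{\Wb}\longrightarrow f_{D*}K_D
\xrightarrow{+1}.
\]
Its second arrow is by definition the base change map for $D\to\Wb$, which
is an isomorphism by Proposition~\ref{prop:bc}. Thus $e^*E=0$, and
$E\simeq j_!j^*E=j_!f_{W*}K_W$.
\end{proof}

\subsection{The $t$-exactness of $\sR\circ f_*$}

Let $\bar p:G\times\Wb\to G$ and $q=\bar p\circ f_{\Wb}:I_{\Wb}\to G$ be
the projections. We need two geometric observations.

First, $q$ is affine. Indeed, $I_{\Wb}\to G\times Z$ is finite, being the
base change of $\Wb\to X$ along $(g,z)\mapsto g^{-1}f(z)$, and $Z$ is
affine.

Second, $\pi$ is smooth of relative dimension $r$. Its source and target
are smooth, and its differential is surjective because its restriction to
each $G\times\{w\}$ is an orbit map. Now $I_W$ is the fibre product of
$\pi$ and $f$, so smooth base change and (P2) give
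\begin{equation}\label{eq:smooth}
\pi^*f_*K\simeq f_{W*}K_W,\qquad
\text{and $K_W[r]$ is perverse if $K$ is perverse.}
\end{equation}

\begin{thm}\label{thm:exact}
The functor $\sR\circ f_*:D^b_c(Z)\to D^b_c(G)$ is $t$-exact.
\end{thm}

\begin{proof}
The $t$-structure is bounded, so it is enough to show that $\sR(f_*K)$ is
perverse when $K$ is. By \eqref{eq:smooth}, Lemma~\ref{lem:boundary} and
the properness of $\bar p$,
\begin{equation}\label{eq:two}
\sR(f_*K)\;\simeq\;p_!f_{W*}K_W[r]\;\simeq\;\bar p_*E[r]\;=\;
q_*\tilde\jmath_!K_W[r].
\end{equation}
Here $K_W[r]$ is perverse, $f_W$ and $\tilde\jmath$ are quasi-finite, and
$p$ and $q$ are affine. By (P1) and Theorem~\ref{thm:artin}, the second
term of \eqref{eq:two} lies in $\pD^{\geq0}$ and the last lies in
$\pD^{\leq0}$.
\end{proof}

\subsection{Generic vanishing}\label{sec:stalks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View $f_{\Wb}$ as a morphism of $G$-schemes. By Theorem~\ref{thm:deligne},
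some dense open $U\subset G$ is good for $(f_{\Wb},\tilde\jmath_!K_W)$.
Fix $g\in U(k)$, and write
\[
gW\cap Z\xrightarrow{\ \tilde\jmath_g\ }\bar I_g
\xrightarrow{\ \bar f_g\ }\Wb
\]
for the fibres of $\tilde\jmath$ and $f_{\Wb}$ over $g$. Since $U$ is good
and extension by zero commutes with pullback, the restriction of $E$ to
$\{g\}\times\Wb$ is $E_g\simeq\bar f_{g*}\tilde\jmath_{g!}K_g$.

This complex equals $f_{g*}K_g$ on $W$, and it vanishes on $D$ by
Lemma~\ref{lem:boundary}. As $\Wb$ is proper, we get the first isomorphism
in
\[
R\Gamma_c(gW,f_{g*}K_g)\simeq R\Gamma(\Wb,E_g)
\simeq R\Gamma(\bar I_g,\tilde\jmath_{g!}K_g)
\simeq R\Gamma(Z,\phi_{g!}K_g).
\]
The last one holds because $\phi_g$ is $\tilde\jmath_g$ followed by the
finite morphism $\bar I_g\to Z$. This proves (iii).

By \eqref{eq:two} and proper base change, the stalk of $\sR(f_*K)$ at $g$
is $R\Gamma(\Wb,E_g)[r]$. Therefore
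\[
\cH^{i-\dim G}(\sR(f_*K))_g\simeq \rH_c^{i+\delta}(gW,f_{g*}K_g)
\qquad(g\in U(k)).
\]
Since $\sR(f_*K)$ is perverse, (P3) gives (i) and (ii). Finally, the sets
$U\cap G_i(K)$ with $i>0$ have dimension less than $\dim G$, and they are
empty for $i>\dim G$. Removing their closures from $U$ leaves a dense open
subset on which only the degree $\delta$ survives.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sign}]
Laumon's theorem \cite{Lau81} states that $\chi(A,F)=\chi_c(A,F)$ for
every scheme $A$ and every $F\in D^b_c(A)$. Hence
\[
\chi(gW\cap Z,K_g)=\chi_c(gW\cap Z,K_g)=\chi_c(Z,\phi_{g!}K_g)
=\chi(Z,\phi_{g!}K_g).
\]
For generic $g$, Theorem~\ref{thm:main} shows that the last number is
$(-1)^\delta\dim\rH^\delta(Z,\phi_{g!}K_g)$.
\end{proof}

\section{Inseparable orbit maps}\label{sec:inseparable}

Smoothness of the orbit maps entered only through \eqref{eq:smooth}. It
can be avoided there as well.

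\begin{prop*}
In \S\ref{sec:summary}, assume only that the orbit maps are surjective.
Then Theorems~\ref{thm:main} and~\ref{thm:exact} and
Corollary~\ref{cor:sign} remain true. Moreover, $G_i(K)=\emptyset$ for
every perverse $K$ and every $i<0$.
\end{prop*}

\begin{proof}
We check \eqref{eq:smooth}. The action map $\mu:G\times X\to X$ is
isomorphic to a projection, hence smooth, so $\mu^*f_*K\simeq f_{X*}K_X$.
Pulling back along $1_G\times\phi$ and applying Proposition~\ref{prop:bc}
gives $\pi^*f_*K\simeq f_{W*}K_W$.

Let $K$ be perverse. The closed fibres of $\pi$ are translates of one
another, so they all have dimension $r$. The same is then true for
$I_W\to Z$, and counting dimensions of supports gives
$K_W[r]\in\pD^{\leq0}$.

For the other bound, let $s$ be the inclusion of the zero scheme of a
function, and let $u$ be the complementary open immersion, which is
affine. The triangle $s_*s^*F[-1]\to u_!u^*F\to F$ and
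Theorem~\ref{thm:artin} show that $s^*[-1]$ preserves $\pD^{\geq0}$. The
variety $X$ is homogeneous, hence smooth. So
$I_W\subset G\times W\times Z$, being a preimage of the diagonal of $X$,
is locally cut out by $\dim X$ functions. By (P2), the pullback of
$K[\dim G+\dim W]$ to $G\times W\times Z$ is perverse. Imposing the
equations one at a time gives $K_W[r]\in\pD^{\geq0}$. This proves
\eqref{eq:smooth}, and the proofs in Section~\ref{sec:radon} apply
unchanged.

The same argument for $gW\cap Z\subset W\times Z$ gives
$K_g[\delta]\in\pD^{\geq0}$ for every $g\in G(k)$. By (P1) and
Theorem~\ref{thm:artin}, $\rH^{i+\delta}_c(gW,f_{g*}K_g)=0$ for $i<0$.
\end{proof}

\begin{thebibliography}{BBDG18}

\bibitem[Bei87]{Bei87}
A.~Beilinson, \emph{On the derived category of perverse sheaves}, in
$K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289,
Springer, 1987, 27--41.

\bibitem[BBDG18]{BBDG}
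A.~Beilinson, J.~Bernstein, P.~Deligne and O.~Gabber,
\emph{Faisceaux pervers}, Ast\'erisque 100, second edition, 2018.

\bibitem[dCM10]{dCM10}
M.~A.~de Cataldo and L.~Migliorini, \emph{The perverse filtration and the
Lefschetz hyperplane theorem}, Ann. of Math. 171 (2010), 2089--2113.

\bibitem[Del77]{Del77}
P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique},
in SGA~$4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Kle74]{Kle74}
S.~Kleiman, \emph{The transversality of a general translate},
Compositio Math. 28 (1974), 287--297.

\bibitem[Lau81]{Lau81}
G.~Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en
cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292 (1981), 209--212.

\bibitem[MS08]{MS08}
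E.~Miller and D.~Speyer, \emph{A Kleiman--Bertini theorem for sheaf tensor
products}, J. Algebraic Geom. 17 (2008), 335--340.

\bibitem[RS25]{RS}
A.~Rai and K.~V.~Shuddhodan, \emph{Generic vanishing on homogeneous spaces
in arbitrary characteristic}, arXiv:2507.13452.

\bibitem[SSW23]{SSW}
J.~Sch\"urmann, C.~Simpson and B.~Wang, \emph{A new generic vanishing
theorem on homogeneous varieties and the positivity conjecture for triple
intersections of Schubert cells}, arXiv:2303.13833.

\end{thebibliography}
\end{document}
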